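# Improved binary black hole searches through glitch discriminators that dominate the optimized χ²

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blip glitches limit searches for high-mass binary black holes. The best χ² discriminators against them project the data on a few singular vectors of a glitch family. They ignore the phase of the residual relative to the trigger, and they discard the remaining singular directions. We show how to use each of these without any loss. For transients in stationary Gaussian noise, our ranking statistics have exactly the old distribution for noise and for signals matching the template. Under mild non-degeneracy conditions, they pass every sine-Gaussian in a compact family with strictly smaller probability, at every amplitude, phase and threshold. They therefore have a higher true positive rate than the optimized sine-Gaussian χ² at each false alarm probability, for every population of these glitches. The phase-based construction applies to any phase-invariant ranking built from finitely many filters, and it accounts for the selection of the loudest template. For a χ² built from a glitch subspace it has a closed form that needs no new filter. In a solvable limit with six degrees of freedom, this form raises the true positive rate at false alarm probability $10^{-2}$ from below 0.63 to above 0.76. All results are analytic; no detector data are analyzed.

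## I. INTRODUCTION

Ground-based detectors now observe binary black hole (BBH) mergers routinely. The heaviest of these produce short signals, which are easily imitated by short noise transients. Blips [1] are among the most troublesome, and searches rely on signal-consistency tests to down-rank them.

The power χ² of Allen [2] and the sine-Gaussian χ² of Nitz [3] are the standard tests. Dhurandhar *et al.* [4] described such tests as projections on a subspace orthogonal to the template. Joshi *et al.* [5] chose that subspace by a singular value decomposition (SVD) of sine-Gaussians. Choudhary *et al.* [6] extended the construction to arbitrary glitch phase. Their optimized sine-Gaussian χ² gave true positive rates about 3–6% above those of Ref. [3] in LIGO data. Ghosh *et al.* [7] later applied the SVD to real glitches and found comparable performance. A recent likelihood-based ranking [8] likewise uses the residual only through a χ².

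If the glitch population were known, the likelihood ratio would be the optimal ranking [9]. It is not known, and a test tuned to one population may lose against another. We therefore ask for a ranking that does better against *each* glitch in a class while leaving the response to signals unchanged. The SVD criterion, which maximizes an average projection, gives no such guarantee.

In this work we construct rankings with this property and prove that they improve on the ranking of Ref. [6]. Several ingredients are classical. Sorting along a line in Gaussian space is a form of Ehrhard symmetrization [10]. It is known that one-sided alternatives can make standard tests improvable [11, 12]. Conditioning on a selection event along a line comes from selective inference [13], and subspace interference is treated in Ref. [14]. The effect of extra variates on power, and the admissibility of combined χ² tests, are studied in Refs. [15, 16]. To our knowledge, the dominance theorems below for glitches of unknown phase are new, as is the inequality in Lemma 1.

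Section II sets up the framework. Section III constructs the new rankings. Section IV applies them to sine-Gaussians and evaluates the gain, and Sec. V discusses the limitations.

## II. χ² DISCRIMINATORS AND THEIR COMPARISON

### A. General framework

We use the complex scalar product

$$
\langle x,y\rangle=4\int_{f_{\rm lower}}^{f_{\rm upper}}\frac{\tilde x^*(f)\,\tilde y(f)}{S_n(f)}\,df , \tag{1}
$$

with $S_n$ bounded above and away from zero on the band. All subspaces are complex, and $P_{\mathcal S}$ is the orthogonal projection on $\mathcal S$.

The data are $x=n+g$, where $n$ is stationary Gaussian noise and $g$ is a signal, a glitch or zero. The components of $n$ along orthonormal vectors are independent *standard complex normal* variables, meaning that their real and imaginary parts are independent $N(0,1)$. We write $\Phi$ for the standard normal distribution function and $F_k$ for that of $\chi^2_k$.

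Fix a normalized template $h$, including its arrival time. Put $z=\langle h,x\rangle$, so that the signal-to-noise ratio (SNR) is $\rho=|z|$. A unified χ² is

$$
X=\|P_{\mathcal S}x\|^2,\qquad \mathcal S\perp h,\qquad \dim\mathcal S=p , \tag{2}
$$

and has $2p$ degrees of freedom. *Clipping* a vector $v$ means replacing it by $v-\langle h,v\rangle h$. Reference [6] clips a sample of sine-Gaussians and keeps the $p=3$ leading singular vectors. Reference [7] performs the SVD first and clips afterwards. Both use the ranking of Ref. [3],

$$
R=\rho\,\min\Big\{1,\big[\tfrac12\big(1+(\chi^2_{r,\rm pow})^3\big)\big]^{-1/6}\Big\}\,
\min\Big\{1,\big(X/8p\big)^{-1/2}\Big\}, \tag{3}
$$

where $\chi^2_{r,\rm pow}$ is the reduced power χ².

More generally, a *reweighted SNR* is $\rho$ times a continuous positive function of finitely many unified χ²s. That function must be non-increasing in each χ² and must tend to zero when any one of them diverges.

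### B. Improving a ranking

Let $\mathcal A$ be the event that $h$ is selected, for example as the loudest of finitely many templates and times. If there is no selection, $\mathcal A$ is the sure event. The *pass probability* of $g$ is

$$
\mathsf P_g(r)=\Pr(\mathcal A,\ R>r).
$$

We say that $R'$ **improves on** $R$ over a glitch class $\mathcal G$ if, for every $r>0$:

1. $\mathsf P'_g(r)=\mathsf P_g(r)$ for all $g\propto h$, including $g=0$;
2. $\mathsf P'_g(r)<\mathsf P_g(r)$ for all $g\in\mathcal G$.

Suppose this holds for a reweighted SNR $R$. Take any population of signals matching $h$, and any background made of Gaussian noise and a positive fraction of glitches from $\mathcal G$. At threshold $r$ the true positive rates agree, and the false alarm probability of $R'$ is strictly smaller.

By property 1, $R'$ has no atoms in noise, and hence none for any $g$. Its threshold can therefore be lowered until the false alarm probabilities agree. This strictly raises the true positive rate. So **$R'$ has a strictly higher receiver-operating characteristic for every such pair of populations.** Its sensitive volume-time at fixed false alarm rate is then larger too.

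We will need one likelihood ratio. Let $\mathcal V\ni h$ be finite dimensional, and remove the trigger phase by defining

$$
\hat x=(z^*/\rho)\,P_{\mathcal V}x .
$$

In noise, the phase of $z$ is uniform and independent of $\hat x$. The likelihood ratio of $P_{\mathcal V}x$, for $g$ against noise, is $\exp({\rm Re}\langle g,P_{\mathcal V}x\rangle-\|P_{\mathcal V}g\|^2/2)$. Averaging over that phase gives the likelihood ratio of $\hat x$:

$$
L_g(\hat x)=e^{-\|P_{\mathcal V}g\|^2/2}\,I_0\big(|\langle g,\hat x\rangle|\big). \tag{4}
$$

The Bessel function $I_0$ is strictly increasing. For every $g$, the part of $x$ orthogonal to $\mathcal V$ is independent of $\hat x$.

## III. CONSTRUCTING THE IMPROVED DISCRIMINATORS

### A. Using the phase of the residual

A χ² cannot distinguish the residual $\hat x-\rho h$ from its negative, but Eq. (4) can.

Choose a unit vector $w\perp h$ and a finite-dimensional $\mathcal V$ containing $h$ and $w$. Let $R\ge0$ and $\mathcal A$ be measurable and unchanged when $P_{\mathcal V}x$ is multiplied by a phase. For a phase-invariant search this holds if $\mathcal V$ contains all its filters. Any dependence on the data orthogonal to $\mathcal V$ is allowed, and those data are held fixed below.

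Write

$$
\hat x=x_0+tw,\qquad t={\rm Re}\langle w,\hat x\rangle .
$$

In noise, $t$ is independent of $x_0$ and has the standard normal law $\nu$. Define

$$
t_*(x_0)=\sup_{g\in\mathcal G,\ \langle g,w\rangle\neq0}\left(-{\rm Re}\frac{\langle g,x_0\rangle}{\langle g,w\rangle}\right),
\qquad
J=\{t>t_*:\ x_0+tw\in\mathcal A\}. \tag{5}
$$

On $J$, moving along $w$ makes the data more like every glitch in $\mathcal G$. A sensible ranking should not increase there, so we sort it. For $t\in J$ put

$$
R^\downarrow(t)=\inf\big\{r\ge 0:\ \nu(t'\in J: R(t')>r)\le\nu(t'\in J: t'<t)\big\}. \tag{6}
$$

Outside $J$ put $R^\downarrow=R$. The selection $\mathcal A$ is not changed.

**Theorem 1.** *Fix $r>0$.*

*(i) If $\langle w,g\rangle=0$, then $R^\downarrow$ and $R$ have the same pass probability.*

*(ii) If $g\in\mathcal G$ and $\langle w,g\rangle\ne0$, the pass probability of $R^\downarrow$ is at most that of $R$. It is strictly smaller unless, on almost every line, $\{t\in J:R>r\}$ is an initial segment of $J$ up to a null set.*

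*Proof.* Condition on $x_0$ and on the data orthogonal to $\mathcal V$. Let $A=\{t\in J:R>r\}$. By Eq. (6), the set $A^\downarrow=\{t\in J:R^\downarrow>r\}$ is the initial segment of $J$ with $\nu(A^\downarrow)=\nu(A)$. The conditional density of $t$ with respect to $\nu$ is proportional to $I_0(|\langle g,x_0\rangle+t\langle g,w\rangle|)$.

In case (i) this density is constant, which gives equality.

In case (ii) the density increases strictly for $t>-{\rm Re}[\langle g,x_0\rangle/\langle g,w\rangle]$, and hence on $J$. The sets $A^\downarrow\setminus A$ and $A\setminus A^\downarrow$ have equal $\nu$-measure, and the first lies to the left of the second. The first therefore has strictly smaller probability, unless both are null. Averaging over the conditioning variables completes the proof. ∎

The theorem is not restricted to reweighted SNRs. It also covers the ranking of Ref. [8] and phase-invariant learned rankings. For Eq. (3), each χ² is a quadratic polynomial in $t$. Sorting is then a one-dimensional calculation that needs at most one new filter, $w$.

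### B. Closed forms

In this subsection there is no selection. The ranking is a reweighted SNR that contains $X$, and any other χ² in it has a subspace orthogonal to $\mathcal S$. Take $w\in\mathcal S$ and $\mathcal V={\rm span}(h,w)$, and put

$$
y=\langle w,\hat x\rangle,\qquad X=|y|^2+X',\qquad \gamma=\langle h,g\rangle,\qquad d=\langle w,g\rangle .
$$

Then $t={\rm Re}\,y$, and $X'$ is independent of $(\rho,y)$.

Suppose $\beta=\inf_{\mathcal G}{\rm Re}(\gamma/d)$ is positive. Equation (5) gives $t_*=-b$, where $b=\beta\rho$. Sorting then amounts to replacing $t^2$ in $X$ by $\tau^2$, where

$$
\tau=\Phi^{-1}\!\left(\frac{1+\Phi(t)-\Phi(-b)}{2}\right)\quad(|t|<b),\qquad \tau=|t|\quad(|t|\ge b). \tag{7}
$$

Indeed, on $(-b,\infty)$ the function $\tau$ is increasing and has the same distribution under $\nu$ as $|t|$.

When the SVD precedes the clipping, a suitable $w$ is always available and we can do better. Let $\mathcal S$ be obtained by clipping a glitch subspace $\mathcal L$. This is the subspace used in Ref. [7], and also that of Ref. [6] before truncation. Let $\cos\alpha=\|P_{\mathcal L}h\|$, with $0<\alpha<\pi/2$, and set

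$$
w=\frac{P_{\mathcal L}h-\cos^2\!\alpha\;h}{\sin\alpha\cos\alpha}. \tag{8}
$$

This is the clipped vector $P_{\mathcal L}h$, normalized, so it lies in $\mathcal S$. For $g\in\mathcal L$ we have $\langle P_{\mathcal L}h,g\rangle=\gamma$, and therefore

$$
d=\gamma\tan\alpha . \tag{9}
$$

Along $w$, every glitch in $\mathcal L$ thus leaves a residual whose amplitude and phase are fixed by its overlap with the template.

Let $Q_1(b,a)=\Pr(|\zeta+b|>a)$ be the Marcum function, with $\zeta$ standard complex normal. Define the *coherent χ²*

$$
X_{\rm coh}=X'-2\ln Q_1\big(b,|y+b|\big),\qquad b=\rho\cot\alpha . \tag{10}
$$

**Theorem 2.** *Replacing $X$ by $X_{\rm coh}$ improves the ranking over $\{g\in\mathcal L:\gamma\ne0\}$. It leaves the pass probability unchanged whenever $d=0$.*

*Moreover, consider all replacements of $|y|^2$ by a function of $(\rho,y)$ that is $\chi^2_2$ distributed in noise at each $\rho$. Among them, Eq. (10) minimizes the pass probability of every $g\in\mathcal L$ at every threshold.*

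*Proof.* If $d=0$, then $y$ is standard complex normal and independent of $\rho$. Hence $Q_1(b,|y+b|)$ is uniform, and the last term of Eq. (10) is $\chi^2_2$, as is $|y|^2$.

For $g\in\mathcal L$ with $\gamma\neq0$, Eqs. (4) and (9) give a likelihood ratio proportional to $I_0(|d|\,|y+b|)$. Condition on $\rho$, $X'$ and the other χ²s. Every allowed replacement passes a set of $y$ with the same noise probability. By the Neyman–Pearson lemma, the disk centered at $-b$ is the unique such set with the smallest glitch probability. This is the set passed by $X_{\rm coh}$.

The original ranking passes a disk centered at $0$. Its radius is finite and non-zero with positive probability, so the inequality is strict. ∎

### C. Restoring the discarded directions

Adding more singular vectors to a χ² adds noise and can reduce its power. We show that adding them with a suitable weight cannot. There is no selection in this subsection.

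Let $\mathcal U$, of dimension $m$, be the sum of the subspaces of all the χ²s in a reweighted SNR. These subspaces need not be mutually orthogonal. Let $\mathcal E$, of dimension $q$, be orthogonal to $h$ and $\mathcal U$. Put

$$
W=\|P_{\mathcal U}x\|^2,\qquad Y=\|P_{\mathcal E}x\|^2,\qquad
\lambda=\|P_{\mathcal U}g\|^2,\qquad \mu=\|P_{\mathcal E}g\|^2 .
$$

Let $H_\epsilon$ be the distribution function of $W+\epsilon Y$ in noise, and define

$$
W_\epsilon=F_{2m}^{-1}\big(H_\epsilon(W+\epsilon Y)\big). \tag{11}
$$

The *tapered ranking* $R_\epsilon$ is obtained by multiplying every χ² in $R$ by $W_\epsilon/W$.

Write $\Omega_a(s)=\sum_{j\ge0}s^j/[j!\,(a)_j]$, where $(a)_j$ is the rising factorial. The density of a noncentral $\chi^2_{2a}(\lambda)$ variable, relative to the central one, is $e^{-\lambda/2}\Omega_a(\lambda s/4)$.

**Lemma 1.** *Let $W$ and $Y$ be independent, with $Y\sim\chi^2_{2q}(\mu)$ and $\mu>0$. Let $W$ have a smooth positive density $L$ relative to $\chi^2_{2m}$. Suppose that $L(s)/\Omega_m(\lambda's/4)$ is non-increasing for some $\lambda'\ge0$. If $0<\epsilon\le1$ and $\epsilon q\lambda'\le m\mu$, then*

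$$
\Pr(W_\epsilon\le a)<\Pr(W\le a)\qquad\text{for all }a>0 .
$$

*Proof.* For $0<\eta\le\epsilon$ let $T=W+\eta Y$. Define $c(\eta)$ by $H_\eta(c)=F_{2m}(a)$, and let $\pi(\eta)=\Pr(T\le c)$. As $\eta\to0$, $\pi(\eta)\to\Pr(W\le a)$.

Differentiating the equation for $c$ gives $c'=E_0(Y\mid T=c)$, where $E_0$ refers to noise. Hence

$$
\pi'(\eta)=f_T(c)\,\big[E_0(Y\mid T=c)-E(Y\mid T=c)\big], \tag{12}
$$

where $f_T$ is the density of $T$. It suffices to show that the bracket is negative for $\eta<\epsilon$.

Given $T=c$, let $B=\eta Y/c$. In noise its density on $(0,1)$ is proportional to

$$
B^{q-1}(1-B)^{m-1}e^{-\kappa B},\qquad \kappa=c(1/\eta-1)/2\ge0 . \tag{13}
$$

Under the hypotheses of the lemma, this density is multiplied by

$$
\ell(B)=\Omega_m\big(u(1-B)\big)\,\Omega_q(vB),\qquad u=\frac{\lambda'c}{4},\quad v=\frac{\mu c}{4\eta},
$$

and by a non-decreasing function of $B$. The latter factor cannot lower the mean of $B$. So it is enough to prove that ${\rm Cov}_\kappa(B,\ell)>0$ under the law (13). We hold $u$ and $v$ fixed and regard $\kappa$ as free. Note that $mv>qu$.

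At $\kappa=0$ the mean of $(1-B)^iB^j$ is $(m)_i(q)_j/(m+q)_{i+j}$. Expanding $\ell$ and collecting the terms with $i+j=k+1$ gives

$$
{\rm Cov}_{\kappa=0}(B,\ell)=\frac{mv-qu}{m+q}\sum_{k\ge0}\frac{(u+v)^k}{k!\,(m+q)_{k+2}}>0 . \tag{14}
$$

For $\kappa>0$ we use a sign-change argument of the variation-diminishing type [17]. Let $M(\kappa)$ be the mean of $\ell$ under the law (13), so that $M'=-{\rm Cov}_\kappa(B,\ell)$. By Eq. (14), $M'(0)<0$.

Suppose $M'$ has a first positive zero $\kappa_1$. Then $M''(\kappa_1)\ge0$. At $\kappa_1$, both $\ell-M$ and $B(\ell-M)$ have mean zero, and $M''$ equals the mean of $B^2(\ell-M)$.

The product formula for Bessel functions gives $\Omega_a(s)=\prod_k(1+4s/j_{a-1,k}^2)$, where $j_{a-1,k}$ are the positive zeros of $J_{a-1}$. So $\ell$ is log-concave, and it is not constant by Eq. (14). The set $\{\ell>M\}$ is therefore a non-empty interval, with endpoints $B_1<B_2$.

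The function $(B-B_1)(B_2-B)(\ell-M)$ is non-negative, and positive inside that interval. Its mean is $-M''(\kappa_1)$. Thus $M''(\kappa_1)<0$, a contradiction. Hence $M'<0$ for all $\kappa\ge0$. ∎

**Theorem 3.** *Let $0<\epsilon\le1$.*

*(i) $R_\epsilon$ improves on $R$ over all glitches with $\mu>0$ and $\epsilon q\lambda\le\mu$. If $R$ contains only one χ², the weaker condition $\epsilon q\lambda\le m\mu$ suffices.*

*(ii) A transient with $\mu=0$ passes $R_\epsilon$ at least as often as it passes $R$.*

*Proof.* Write $P_{\mathcal U}x=\sqrt W\,e$ with $\|e\|=1$, and let $[e]$ denote $e$ up to a phase. Each χ² is $W$ times a function of $[e]$.

For $g\propto h$, the variables $\rho$, $[e]$, $W$ and $Y$ are independent, and $W_\epsilon$ has the law of $W$. So the joint law of $\rho$ and all the χ²s is unchanged.

For general $g$, condition on $\rho$ and $[e]$. The old ranking passes when $W<a$ and the new one when $W_\epsilon<a$, with the same $a$. We have $0<a<\infty$ whenever $\rho$ is large enough. Averaging over the phase of $e$ shows that

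$$
L(s)\propto\Omega_1(\lambda_es/4),\qquad \lambda_e=|\langle e,g\rangle|^2\le\lambda .
$$

If $\lambda_e>0$, the ratio of the $j$th coefficient of $\Omega_m(m\lambda s/4)$ to that of $\Omega_1(\lambda_es/4)$ is

$$
(\lambda/\lambda_e)^j\,m^j j!/(m)_j .
$$

This is non-decreasing in $j$, because $m(j+1)\ge m+j$. Two positive power series with a non-decreasing ratio of coefficients have a non-decreasing ratio. So Lemma 1 applies with $\lambda'=m\lambda$, as it does trivially if $\lambda_e=0$. With only one χ² there is no need to condition on $[e]$, and it applies with $\lambda'=\lambda$. This proves (i).

If $\mu=0$, the conditional likelihood ratio is non-decreasing in $W$ and does not involve $Y$. Among events with a given noise probability, $\{W<a\}$ then has the smallest probability. This proves (ii). ∎

The two constructions can be combined, since Theorem 1 applies to $R_\epsilon$.

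## IV. RESULTS

### A. Performance on sine-Gaussian blips

Let $\mathcal G$ consist of all non-zero complex multiples of

$$
\tilde g(f)=\exp\!\left[-\frac{Q^2(f-f_0)^2}{4f_0^2}-2\pi ift_0\right], \tag{15}
$$

with $(f_0,Q,t_0)$ in a compact set on which $f_0,Q>0$. This includes the family of Ref. [6], where $f_0\in[100,500]$ Hz, $Q\in[2,8]$, and $t_0$ is set by the trigger lag. Let $\mathcal S$ be any non-zero subspace of the span of finitely many clipped members $v_1,\dots,v_M$ of $\mathcal G$.

Let $\mathcal N$ be a finite-dimensional space containing $h$ and the sub-templates of the power χ². We assume:

**(A)** No non-zero element of $\mathcal N$ agrees on the band with an entire function of $f$.

For the span of the sub-templates, (A) holds if on some interval $\tilde h=f^{-7/6}P(f)e^{i\Psi(f)}$, where $P\neq0$ is a polynomial and $\Psi$ is real and analytic on $(0,\infty)$. This is the intermediate-frequency form of the aligned-spin model of Ref. [18].

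To check this, suppose an entire function equals $c\,\tilde h$ on a subinterval. By analytic continuation its modulus is $|c|f^{-7/6}|P(f)|$ for all $f>0$. Its order at $f=0$ must be an integer, so $c=0$ and the function vanishes.

**Theorem 4.** *Let $R$ be the ranking (3), and assume (A).*

*(a) Suppose every glitch in $\mathcal G$ has non-zero overlap with $h$. Then there is a $w\perp\mathcal N$ for which $R^\downarrow$ improves on $R$ over $\mathcal G$. This holds both without selection and when $h$ is selected as the loudest of finitely many normalized templates, no two of them proportional.*

*(b) Suppose no sampled vector $v_j$ lies exactly in ${\rm span}(h,\mathcal S)$. Then there are $\mathcal E\perp(\mathcal N+\mathcal S)$ and $\epsilon>0$ for which $R_\epsilon$ improves on $R$ over $\mathcal G$, without selection.*

*Proof of (a).* We first construct $w$. The vectors $g/\langle h,g\rangle$ form a compact set. Each element of its closed convex hull is an average over the compact parameter set. It is therefore an entire function whose overlap with $h$ is 1, and by (A) it does not lie in $\mathcal N$.

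The projection of this hull on $\mathcal N^\perp$ is thus a compact convex set that misses the origin. Let $w$ be its point nearest the origin, normalized. Then ${\rm Re}(d/\gamma)$ has a positive lower bound on $\mathcal G$.

Every non-zero vector of $\mathcal S$ is a non-zero entire function plus a multiple of $h$, so $\mathcal S\not\subset\mathcal N$. After a small perturbation of $w$ within $\mathcal N^\perp$, we may therefore assume $P_{\mathcal S}w\ne0$. By compactness,

$$
\beta=\min_{\mathcal G}{\rm Re}(\gamma/d)>0,\qquad K=\max_{\mathcal G}\|g\|/|d|<\infty .
$$

Let $\mathcal V$ be spanned by $\mathcal N$, $\mathcal S$, $w$ and the competing templates. Equation (5) gives

$$
t-t_*\ge\beta\rho-K\|\hat x-\rho h\| . \tag{16}
$$

By Theorem 1, only strictness remains to be shown. Take a unit vector $e$ in the subspace of the power χ². Choose $C$ so large that ${\rm Re}\langle P_{\mathcal S}w,P_{\mathcal S}(e-Cw)\rangle<0$, and consider

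$$
\hat x=\rho h+\sigma(e-Cw).
$$

Both χ²s grow as $\sigma^2$, so Eq. (3) gives $R\sim{\rm const}\times\rho/\sigma^2$. Given $r>0$, take $\sigma$ large and choose $\rho$ so that $R=r$. Then $\|\hat x-\rho h\|/\rho=O(1/\sigma)$. Consequently $h$ is the loudest template and $t>t_*$ throughout a neighborhood of this point.

Along $w$ the power χ² is constant, while $X$ exceeds $8p$ and is strictly decreasing at this point. So $R$ crosses $r$ from below inside $J$. By continuity the same is true on all nearby lines. These lines have positive probability, and their pass sets are not initial segments of $J$.

*Proof of (b).* Suppose that some $g\in\mathcal G$ lies in $\mathcal N+\mathcal S$. Write $g=u+s$, with $u\in\mathcal N$ and $s=\sum_jc_jv_j-ch\in\mathcal S$. Then

$$
g-\sum_jc_jv_j=u-ch
$$

is an entire function in $\mathcal N$, so it vanishes. Sine-Gaussians with distinct parameters are linearly independent, being exponentials of polynomials with non-constant differences. Hence $g$ is a multiple of some $v_j$. Also $g=ch+s\in{\rm span}(h,\mathcal S)$, contrary to the hypothesis.

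Let $\Pi$ be the projection on $(\mathcal N+\mathcal S)^\perp$. By compactness, $k_0=\min_{\mathcal G}\|\Pi g\|/\|g\|$ is positive. For $0<\delta<1$, let $\mathcal E$ be the span of a finite $\delta k_0$-net of $\{\Pi g/\|g\|\}$. Then

$$
\mu\ge(1-\delta^2)\|\Pi g\|^2\ge(1-\delta^2)k_0^2\,\lambda \tag{17}
$$

for every $g\in\mathcal G$, and $\mu>0$. Theorem 3 applies with $\epsilon=(1-\delta^2)k_0^2/q$. ∎

### B. Size of the gain

**Glitches close to the template.** Consider $g=\gamma h+\sigma u$, with $\gamma>0$, $u\in\mathcal V$ and $u\perp h$. Assume there is no selection and that $\mathcal V$ contains all the filters. By Eq. (4),

$$
\left.\frac{\partial\mathsf P_g}{\partial\sigma}\right|_{\sigma=0}
=e^{-\gamma^2/2}\,E_0\big[\mathbf 1_{R>r}\,I_1(\gamma\rho)\,{\rm Re}\langle u,\hat x\rangle\big]. \tag{18}
$$

This vanishes for every reweighted SNR, because such a ranking is even in the residual. Sorting preserves the noise probability on each line, so for $R^\downarrow$ the derivative is

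$$
e^{-\gamma^2/2}\,{\rm Re}\langle u,w\rangle\;E_0\big[(\mathbf 1_{R^\downarrow>r}-\mathbf 1_{R>r})\,I_1(\gamma\rho)\,t\big].
$$

This is strictly negative if ${\rm Re}\langle u,w\rangle>0$ and sorting changes the pass region. The sorted ranking thus responds to a small residual at first order. Every ranking built from $\rho$ and unified χ²s responds at second order at best.

**A solvable case with six degrees of freedom.** In the setting of Theorem 2, take $p=3$ and compare a cut on $X$ with a cut on $X_{\rm coh}$. Take $g\propto P_{\mathcal L}h$, which is the glitch in $\mathcal L$ with the smallest residual for a given overlap.

Fix its residual SNR at $d=4$ and let $\gamma\to\infty$. Then $b\to\infty$ and $|y+b|-b\to t$. In distribution,

$$
X\to\chi^2_6(16),\qquad X_{\rm coh}\to X'-2\ln[1-\Phi(t)],
$$

where $t\sim N(4,1)$ and $X'\sim\chi^2_4$ are independent. For signals, both statistics are exactly $\chi^2_6$.

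For the old statistic, the Poisson mixture formula gives

$$
\Pr(X\le6.4)=\sum_{j\ge0}\frac{e^{-8}8^j}{j!}\,\Pr\big({\rm Poisson}(3.2)\ge j+3\big).
$$

The first six terms exceed $(2.0,\,10.6,\,23.5,\,30.1,\,25.5,\,15.4)\times10^{-4}$, whose sum is above $10^{-2}$. At false alarm probability $10^{-2}$, the true positive rate is therefore less than $F_6(6.4)<0.63$.

For the new statistic, $X_{\rm coh}\le8$ requires $t\le t_{\max}=\Phi^{-1}(1-e^{-(8-X')/2})$. We bound $t_{\max}$ by its value at the left end of each range of $X'$:

| Range of $X'$ | $[0,1)$ | $[1,2)$ | $[2,3)$ | $[3,4)$ | $\ge4$ |
|---|---|---|---|---|---|
| Probability, at most | 0.091 | 0.175 | 0.178 | 0.152 | 0.407 |
| $t_{\max}$ | 2.090 | 1.878 | 1.647 | 1.391 | 1.102 |
| $\Phi(t_{\max}-4)$, at most | 0.029 | 0.017 | 0.0094 | 0.0046 | 0.0019 |

Summing the products of the first and last rows gives $\Pr(X_{\rm coh}\le8)<0.0088$. The true positive rate at this cut is $F_6(8)=1-13e^{-4}>0.76$.

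In this limit the same three filters therefore gain more than 13 percentage points at false alarm probability $10^{-2}$. The numbers are evaluations of the stated formulas and can be checked from tables.

**Loud glitches.** Take a single χ², so that $\mathcal U=\mathcal S$, and a glitch $Ag$ with $A\to\infty$. The regions $\{W\le a\}\subset\mathcal U$ and $\{W_\epsilon\le a\}\subset\mathcal U\oplus\mathcal E$ are bounded and have non-empty interior. Hence

$$
\ln\Pr(W\le a)=-\tfrac12A^2\lambda+O(A),\qquad
\ln\Pr(W_\epsilon\le a)=-\tfrac12A^2(\lambda+\mu)+O(A). \tag{19}
$$

Let $g_\perp$ be the clipped glitch. Consider any test that accepts the signal $A\langle h,g\rangle h$ with probability at least a fixed $P_0>0$. By the Neyman–Pearson lemma, it accepts $Ag$ with probability at least $\Phi(\Phi^{-1}(P_0)-A\|g_\perp\|)$. So no test can replace $\lambda$ in Eq. (19) by more than $\|g_\perp\|^2$.

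With $\mathcal N={\rm span}(h)$, Eq. (17) gives $\lambda+\mu\ge(1-\delta^2)\|g_\perp\|^2$ on all of $\mathcal G$. The tapered χ² thus comes arbitrarily close to the best possible exponent for all these glitches at once. The truncated χ² attains only the fraction $\lambda/\|g_\perp\|^2$ of it.

### C. Performance on other transients and mismatched signals

Theorems 1–3 make no assumption about glitch morphology. They apply to tomtes, koi fish or any other class that meets their hypotheses. They give no guarantee for glitches outside the chosen class.

Template mismatch can be handled by enlarging $\mathcal N$. One may add neighboring templates or the derivatives of $h$ with respect to its parameters, provided (A) still holds. By Theorem 1(i), every signal in $\mathcal N$ then has exactly its old pass probability under $R^\downarrow$, including the effect of selection. By Theorem 3(ii), it has at least its old pass probability under $R_\epsilon$.

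## V. DISCUSSION

Within the usual model of a transient in Gaussian noise, the optimized sine-Gaussian χ² is not optimal against the family it was designed for. It can be improved for every glitch in that family at once, with no loss of matching signals. The subspace construction of Ref. [7] has the explicit improvement (10), which uses no new filter and has no tunable parameter.

Some restriction on the glitch class is necessary. If the class contains all of $\mathcal S$, the likelihood ratio averaged over a sphere in $\mathcal S$ is a strictly increasing function of $X$. By the Neyman–Pearson lemma, a cut on $X$ then cannot be improved for all glitches at once.

The results have the following limits.

- **Size of the gain.** Theorem 4 proves a strict gain but does not bound its size from below. The gain may be very small when $\beta/K$ or $k_0$ is small. The numerical gain in Sec. IV B is for a χ² cut in an idealized limit.
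- **Scope.** Each guarantee concerns a given template and time, and the glitch class attached to it. Theorem 1 includes trigger selection. Theorems 2 and 3 do not, and they do not cover the data-dependent evaluation time used in Ref. [7].
- **Real data.** We assume a known noise spectrum and claim no percentage improvement in LIGO data. Measuring one requires an injection study like that of Ref. [6].
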